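# Tail empirical processes of concomitants: a short proof of the TIREX limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Aghbalou, Portier, Sabourin and Zhou on Tail Inverse Regression (TIREX) is a functional central limit theorem for the covariates attached to the $k$ largest of $n$ responses. We give a short, self-contained proof. Given the responses, the process is a sum of independent terms, and one elementary estimate for uniform order statistics controls its mean, its covariance and its Lindeberg sum. The only limit theorem used without proof is Lindeberg's. No entropy bound, quantile process or random change of time is needed, and $k$ may be any intermediate sequence. We also correct a truncation in the printed hypotheses, and show that our proof covers every case in which the printed statement is true.

## 1. Introduction

Inverse regression (Li (1991)) looks for the relevant directions of a covariate by computing its moments over slices of the response. When only large responses matter, the natural slices consist of the $j$ most extreme observations, with $j\le k$ and $k$ small compared with the sample size $n$. The resulting statistics are partial sums of *concomitants*, that is, of covariates listed in the order of their responses.

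**Tail inverse regression.** Aghbalou, Portier, Sabourin and Zhou (2024), hereafter APSZ, build their TIREX estimators on these sums. Their main result, Theorem 3, states that the centered sums converge weakly to a Brownian motion. Their proof first treats deterministic thresholds, using the bracketing central limit theorem for classes changing with $n$ (van der Vaart and Wellner (1996), Theorem 2.11.23). It then linearizes the tail quantile process with Vervaat's lemma, inserts the random thresholds by asymptotic equicontinuity, and identifies the limit from the joint convergence of two processes. We know of no other proof. The related functional limit theorems of Bücher and Krali (2026) for conditional tail coefficients also rest on a general empirical process theorem.

**Concomitants and nearest neighbors.** An older approach starts from the fact that concomitants are independent given the variables used to order them. This observation, and the idea of centering them at their conditional means to obtain an invariance principle, go back to Bhattacharya (1974). Further limit theorems are in Sen (1976), Bhattacharya (1976) and Davydov and Egorov (2000).

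The same centering is standard in nearest neighbor regression (Biau and Devroye (2015), Chapter 14). There the sum of the conditional means is handled by smoothness: Bhattacharya and Mack (1987), who let the number of neighbors vary, work under second order conditions, and Portier (2021) uses Lipschitz conditions. In APSZ the regression function only has a limit at the endpoint, with no rate, so a different argument is needed.

**Contributions and outline.** We show that Bhattacharya's centering suffices under the assumptions of APSZ. The key is Lemma 1: partial sums of any bounded measurable function over the $k$ smallest uniform order statistics stay within $O_{\mathbb P}(\sqrt k)$ of the corresponding integrals. Three applications of this lemma prove the theorem.

Section 2 recalls the classical invariance principle for independent summands, with its proof. Section 3 states and proves the theorem. The two supplementary sections are not used in that proof. Section A shows that our integrability assumption is necessary. Section B gives a joint proof of the two other theorems of APSZ.

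## 2. Background: sums of independent random vectors

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or matrix. The symbol $\leadsto$ denotes weak convergence, which for processes is in $\ell^\infty([0,1])$ with the uniform norm. A Brownian motion with covariance matrix $\Sigma$ is a continuous centered Gaussian process $W$ with $\mathbb E[W(s)W(t)^\top]=(s\wedge t)\Sigma$. The matrix $\Sigma$ may be singular.

The next result is due to Prokhorov (1956). We include the textbook argument.

**Proposition 1 (Invariance principle).** *For each $n$, let $X_{n,1},\dots,X_{n,k}$, where $k=k(n)$, be independent, centered, square integrable vectors in $\mathbb R^q$. Suppose that for all rational $u\in(0,1]$ and $\eta>0$,*

$$
\sum_{i\le\lceil ku\rceil}\mathbb E[X_{n,i}X_{n,i}^\top]\to u\Sigma,
\qquad
\sum_{i\le k}\mathbb E\big[\|X_{n,i}\|^2\mathbf 1\{\|X_{n,i}\|>\eta\}\big]\to0 .
$$

*Then $S_n(u)=\sum_{i\le\lceil ku\rceil}X_{n,i}$ converges weakly to a Brownian motion $W$ with covariance matrix $\Sigma$.*

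*Proof.* For an integer $r\ge1$, let $\pi_rf(u)=f(\lfloor ru\rfloor/r)$. The increments of $S_n$ over the intervals $[j/r,(j+1)/r]$ are independent, so Lindeberg's central limit theorem gives $\pi_rS_n\leadsto\pi_rW$.

For partial sums $T_1,\dots,T_N$ of independent centered vectors, the inequalities of Ottaviani and Chebyshev give

$$
\big(1-\eta^{-2}\,\mathbb E\|T_N\|^2\big)\,\mathbb P\big(\max_l\|T_l\|>2\eta\big)\le\mathbb P(\|T_N\|>\eta).
$$

Applying this on each of the $r$ intervals yields, for large $r$,

$$
\limsup_n\mathbb P\Big(\sup_u\|S_n(u)-\pi_rS_n(u)\|>2\eta\Big)
\le\frac{r\,\mathbb P(\|W(1)\|\ge\eta\sqrt r)}{1-\operatorname{tr}\Sigma/(r\eta^2)} .
$$

As $r\to\infty$, this bound tends to zero and $\pi_rW\to W$ uniformly. Testing against bounded Lipschitz functionals gives $S_n\leadsto W$. ∎

## 3. Weak convergence of the tail process

### 3.1. Framework and notations

Let $(V_i,Y_i)_{i\ge1}$ be independent copies of a pair $(V,Y)$, where $V$ is a random vector and $Y$ is real. Let $h$ be a measurable map into $\mathbb R^q$, put $H=h(V)$ and $H_i=h(V_i)$, and assume $\mathbb E\|H\|^2<\infty$. Fix integers $k=k(n)$ with $k\to\infty$ and $k/n\to0$.

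Write $F$ for the distribution function of $\tilde Y=-Y$ and $\hat F$ for the empirical distribution function of $\tilde Y_1,\dots,\tilde Y_n$. Their left-continuous inverses are $F^-$ and $\hat F^-$. APSZ consider, for $u\in[0,1]$,

$$
D_n(u)=\frac nk\,\mathbb E\big[H\,\mathbf 1\{\tilde Y<F^-(uk/n)\}\big],
\qquad
\hat D_n(u)=\frac1k\sum_{i=1}^nH_i\,\mathbf 1\{\tilde Y_i\le\hat F^-(uk/n)\}.
$$

As they do, we assume that $F$ is continuous. Then $U=F(\tilde Y)$ and $U_i=F(\tilde Y_i)$ are uniform on $(0,1)$. Almost surely the $U_i$ are distinct and ordered like the $\tilde Y_i$.

Let $U_{(1)}<\dots<U_{(n)}$ be the order statistics of $U_1,\dots,U_n$, and let $H_{[i]}$ be the value of $H$ observed with $U_{(i)}$. With $m(x)=\mathbb E[H\mid U=x]$, we have

$$
\hat D_n(u)=\frac1k\sum_{i\le\lceil ku\rceil}H_{[i]},
\qquad
D_n(u)=\frac nk\int_0^{uk/n}m(x)\,dx .
\tag{3.1}
$$

### 3.2. Main result

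**Theorem 1 (APSZ, Theorem 3).** *In the framework above, assume the following.*

1. *For each $j\le q$, the maps $x\mapsto\mathbb E[h(V)_j\mathbf 1\{U\le x\}]$ and $x\mapsto\mathbb E[h(V)_j^2\mathbf 1\{U\le x\}]$ have derivatives on $(0,1)$ which extend continuously to $0$.*

2. *The limit $\Xi=\lim_{\delta\to0}\mathbb E[HH^\top\mid U\le\delta]$ exists, and for every $\eta>0$,*
$$
\mathbb E\big[\|H\|^2\mathbf 1\{\|H\|>\eta\sqrt k\}\,\big|\,U\le k/n\big]\to0 .
\tag{3.2}
$$

3. *The limit $\nu=\lim_{\delta\to0}\mathbb E[H\mid U\le\delta]$ exists.*

*Then $\sqrt k(\hat D_n-D_n)\leadsto W$, a Brownian motion with covariance matrix $\Sigma=\Xi-\nu\nu^\top$.*

**Remark 1 (Relationship with the printed assumptions).** Conditions 1 and 3 are those of APSZ. Their Condition 2 asks that

$$
S(M)=\lim_{\delta\to0}\mathbb E\big[HH^\top\mathbf 1\{\|V\|\ge M\}\,\big|\,U\le\delta\big]
$$

exist for all $M\ge0$ and vanish as $M\to\infty$; they set $\Xi=S(0)$. Their proof (Section D.3 of their supplement) uses this condition with $\|h(V)\|$ in place of $\|V\|$.

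In the form they use, the condition implies (3.2). Indeed, for fixed $M$ and large $n$, the event $\{\|H\|>\eta\sqrt k\}$ lies in the truncation event, so the upper limit in (3.2) is at most $\operatorname{tr}S(M)$. The printed form implies (3.2) for the same reason whenever $h$ is bounded on bounded sets.

For general $h$, the printed statement can fail (Section A.1). However, (3.2) holds whenever the printed assumptions and the conclusion both hold (Section A.2). So Theorem 1 omits no valid case.

Taking polynomial maps $h$ gives Corollary 1 of APSZ.

**Corollary 1 (TIREX1 and TIREX2 processes).** *Let $V=Z$ be a standardized covariate in $\mathbb R^p$, and let $h(z)=z$ or $h(z)=\operatorname{vec}(zz^\top-I_p)$. Under the assumptions of APSZ as printed, $\sqrt k(\hat D_n-D_n)\leadsto W$.*

**Proof of Theorem 1.** For an integrable function $f$ on $(0,1)$, with scalar, vector or matrix values, define

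$$
R_nf(u)=\frac1k\sum_{i\le\lceil ku\rceil}f(U_{(i)})-\frac nk\int_0^{uk/n}f(x)\,dx .
$$

Put $X_{n,i}=(H_{[i]}-m(U_{(i)}))/\sqrt k$ and $S_n(u)=\sum_{i\le\lceil ku\rceil}X_{n,i}$. By (3.1),

$$
\sqrt k(\hat D_n-D_n)=S_n+\sqrt k\,R_nm .
\tag{3.3}
$$

#### Intermediate result: sums over the smallest order statistics

**Lemma 1.** *Let $f_n$ be deterministic integrable functions with $\|f_n\|\le c_n$ almost everywhere on $(0,2k/n]$. Then*

$$
\sup_{u\in[0,1]}\|R_nf_n(u)\|=O_{\mathbb P}(c_n/\sqrt k).
$$

*Proof.* Let $N(x)=\#\{i\le n:U_i\le x\}$. By Chebyshev's inequality,

$$
\mathbb P(U_{(k)}>2k/n)=\mathbb P(N(2k/n)<k)\le2/k,
$$

so we may set $f_n=0$ outside $(0,2k/n]$. Working coordinatewise and rescaling, it suffices to prove that every real $f$ with $|f|\le1$ satisfies

$$
\mathbb E\sup_u|kR_nf(u)|\le8\sqrt k+1 .
\tag{3.4}
$$

Let $A_f(x)=\sum_{i\le n}f(U_i)\mathbf 1\{U_i\le x\}-n\int_0^xf$, so that $A_1(x)=N(x)-nx$. At $x=uk/n$, the sum in $A_f(x)$ consists of the first $N(x)$ terms $f(U_{(i)})$. The sum in $kR_nf(u)$ consists of the first $\lceil nx\rceil$ of these terms. Hence

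$$
|kR_nf(u)|\le|A_f(x)|+|A_1(x)|+1 .
$$

Introduce independent random signs $e_i$. By the usual symmetrization (subtract an independent copy of $A_f$ and apply Jensen's inequality),

$$
\mathbb E\sup_{x\le k/n}|A_f(x)|
\le2\,\mathbb E\max_{l\le N(k/n)}\Big|\sum_{i\le l}e_if(U_{(i)})\Big|
\le4\,\mathbb E\sqrt{N(k/n)}\le4\sqrt k .
$$

The middle step is Doob's $L^2$ inequality, conditionally on the $U_i$. The same bound applies to $A_1$, and (3.4) follows. ∎

#### Conditional mean, covariance and Lindeberg sum

The derivatives in Condition 1 are versions of $\mathbb E[h(V)_j\mid U=x]$ and $\mathbb E[h(V)_j^2\mid U=x]$, and we use these versions. Thus $m$ has a limit at $0$, which equals $\nu$ by Condition 3. Moreover, for some $c,\delta_0>0$,

$$
\|m(x)\|^2\le\mathbb E[\|H\|^2\mid U=x]\le c^2\quad\text{for almost every }x\le\delta_0 .
\tag{3.5}
$$

We take $n$ large enough that $2k/n\le\delta_0$.

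Write $\mathbb E_{\mathcal U}$ for expectation given $\mathcal U=(U_i)_{i\ge1}$. Given $\mathcal U$, the $H_i$ are independent, $H_i$ has the law of $H$ given $U=U_i$, and the permutation sorting the sample is fixed. The $X_{n,i}$ are therefore conditionally independent and centered. We now apply Lemma 1 three times.

*(a) Mean.* Apply the lemma to $m-\nu$, for which we can take $c_n\to0$. For the constant function $\nu$ we have $\|R_n\nu(u)\|\le\|\nu\|/k$. Therefore

$$
\sup_u\|\sqrt k\,R_nm(u)\|=o_{\mathbb P}(1).
\tag{3.6}
$$

*(b) Covariance.* Apply the lemma to $x\mapsto\operatorname{Var}(H\mid U=x)$, whose norm is at most $c^2$ by (3.5). For $u\in(0,1]$,

$$
\begin{aligned}
\sum_{i\le\lceil ku\rceil}\mathbb E_{\mathcal U}[X_{n,i}X_{n,i}^\top]
&=u\,\mathbb E\big[HH^\top-m(U)m(U)^\top\,\big|\,U\le uk/n\big]+o_{\mathbb P}(1)\\
&=u\Sigma+o_{\mathbb P}(1).
\end{aligned}
\tag{3.7}
$$

*(c) Lindeberg sum.* Let $\varepsilon=H-m(U)$ and $\eta>0$. Apply the lemma to $x\mapsto\mathbb E[\|\varepsilon\|^2\mathbf 1\{\|\varepsilon\|>\eta\sqrt k\}\mid U=x]$, which is again at most $c^2$. This gives

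$$
\sum_{i\le k}\mathbb E_{\mathcal U}\big[\|X_{n,i}\|^2\mathbf 1\{\|X_{n,i}\|>\eta\}\big]=L_n(\eta)+o_{\mathbb P}(1),
\tag{3.8}
$$

where $L_n(\eta)=\mathbb E[\|\varepsilon\|^2\mathbf 1\{\|\varepsilon\|>\eta\sqrt k\}\mid U\le k/n]$. On $\{U\le\delta_0\}$ we have $\|H-\varepsilon\|\le c$. So, once $\eta\sqrt k\ge2c$,

$$
L_n(\eta)\le4\,\mathbb E\big[\|H\|^2\mathbf 1\{\|H\|>\eta\sqrt k/2\}\,\big|\,U\le k/n\big],
\tag{3.9}
$$

which tends to zero by (3.2).

#### Conclusion

By (b) and (c), the countably many hypotheses of Proposition 1 hold in probability for the conditional laws given $\mathcal U$. Every subsequence has a further subsequence along which they all hold almost surely. Along the latter, $\mathbb E_{\mathcal U}\Phi(S_n)\to\mathbb E\Phi(W)$ almost surely for each bounded continuous functional $\Phi$. Dominated convergence then gives $\mathbb E\Phi(S_n)\to\mathbb E\Phi(W)$. Hence $S_n\leadsto W$ along the whole sequence, and the theorem follows from (3.3) and (3.6). ∎

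**Remark 2 (Why the quantile process is not needed).** With deterministic thresholds, the number of summands is random. Its fluctuation, multiplied by $\nu$, contributes to the limit, and APSZ cancel this contribution through an expansion of the quantile process. In (3.1) the number of summands is fixed, so $\nu$ causes only a rounding error. What remains is $m-\nu$, which is small near $0$, and for it the order of magnitude in Lemma 1 is enough.

---

# Supplementary material

## A. Proofs for Remark 1

### A.1. Counter-example with the truncation on $\|V\|$

Let $U$ be uniform and $Y=-U$. Given $U=x$, let $V$ take each of the values $\pm\sqrt x$ with probability $x/2$, and the value $0$ otherwise. Set $h(v)=1/v$ for $v\ne0$ and $h(0)=0$.

Then $\mathbb E[H\mid U]=0$ and $\mathbb E[H^2\mid U]=1$. Also $S(0)=1$, and $S(M)=0$ for $M>0$. The printed assumptions thus hold, with $\Sigma=1$ and $D_n\equiv0$. However,

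$$
\mathbb P(\hat D_n\not\equiv0)\le\sum_{i\le k}\mathbb E\,U_{(i)}\le k^2/n .
$$

For $k=o(\sqrt n)$ the limit is the zero process, not a standard Brownian motion.

### A.2. Necessity of the Lindeberg condition

The following is an analogue of Feller's converse to Lindeberg's theorem.

**Proposition A.1.** *Assume Conditions 1 and 3 and the existence of $\Xi$. If the conclusion of Theorem 1 holds, then so does (3.2).*

*Proof.* Relations (3.6)–(3.8) were obtained without (3.2). In particular $S_n\leadsto W$. Since $W$ is continuous, $\max_i\|X_{n,i}\|=o_{\mathbb P}(1)$.

Fix $\eta>0$ and write $X_{n,i}=X_i'+X_i''$, where $X_i''=X_{n,i}\mathbf 1\{\|X_{n,i}\|>\eta\}$. Let $p_n=\sum_{i\le k}\mathbb P(\|X_{n,i}\|>\eta\mid\mathcal U)$. By conditional independence,

$$
1-e^{-p_n}\le\mathbb P\big(\max_i\|X_{n,i}\|>\eta\,\big|\,\mathcal U\big),
$$

so $p_n=o_{\mathbb P}(1)$. The Cauchy–Schwarz inequality and (3.7) then give

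$$
\Big\|\sum_i\mathbb E_{\mathcal U}X_i''\Big\|^2\le p_n\sum_i\mathbb E_{\mathcal U}\|X_{n,i}\|^2=o_{\mathbb P}(1).
$$

With probability tending to one, all the $X_i''$ vanish. Hence

$$
T_n:=\sum_i(X_i'-\mathbb E_{\mathcal U}X_i')=S_n(1)+o_{\mathbb P}(1)\leadsto W(1).
$$

By (3.7) and (3.8),

$$
\mathbb E_{\mathcal U}\|T_n\|^2\le\sum_i\mathbb E_{\mathcal U}\|X_i'\|^2=\operatorname{tr}\Sigma-L_n(\eta)+o_{\mathbb P}(1).
$$

For $K>0$, the variable $\mathbb E_{\mathcal U}[\|T_n\|^2\wedge K]+L_n(\eta)$ is therefore at most $\operatorname{tr}\Sigma+o_{\mathbb P}(1)$. It is also bounded by $K+c^2$, so we may take expectations and pass to the limit:

$$
\mathbb E[\|W(1)\|^2\wedge K]+\limsup_nL_n(\eta)\le\operatorname{tr}\Sigma .
$$

Letting $K\to\infty$ shows that $L_n(\eta)\to0$ for every $\eta>0$. Inequality (3.9) remains valid with $H$ and $\varepsilon$ interchanged, and this gives (3.2). ∎

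## B. The TIREX1 and TIREX2 principles

Theorems 1 and 2 of APSZ show that the limiting tail moments lie in the dimension reduction space. We keep their truncation argument. Applying it directly to conditional densities proves both results at once, without their intermediate Proposition 3.

Let $Z\in\mathbb R^p$ be centered with covariance $I_p$. Let $P$ be an orthogonal projector, $Q=I_p-P$, and let $y^+$ be the right endpoint of $Y$. For $y<y^+$, set

$$
\rho_y=\frac{\mathbb P(Y>y\mid Z)}{\mathbb P(Y>y)},\qquad
\bar\rho_y=\frac{\mathbb P(Y>y\mid PZ)}{\mathbb P(Y>y)} .
$$

Tail conditional independence, as defined by APSZ, means that $\mathbb E|\rho_y-\bar\rho_y|\to0$ as $y\uparrow y^+$. With $g_{j,A}=\|Z\|^j\mathbf 1\{\|Z\|>A\}$, their uniform integrability condition of order $j$ is

$$
\lim_{A\to\infty}\limsup_{y\uparrow y^+}\mathbb E\big[g_{j,A}+\mathbb E[g_{j,A}\mid PZ]\,\big|\,Y>y\big]=0 .
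\tag{B.1}
$$

**Proposition B.1 (APSZ, Theorems 1 and 2).** *Assume tail conditional independence and $\mathbb E[Z\mid PZ]=PZ$.*

*(i) If (B.1) holds for $j=1$, then $Q\,\mathbb E[Z\mid Y>y]\to0$.*

*(ii) If (B.1) holds for $j=2$ and $\operatorname{Var}(Z\mid PZ)$ is constant, then $Q\,\mathbb E[ZZ^\top-I_p\mid Y>y]\to0$.*

*In particular, if $\mathbb E[Z\mid Y>y]\to\ell$, then $Q\ell=0$. If in case (ii) also $\operatorname{Var}(Z\mid Y>y)\to\Lambda$, then $Q(\Lambda-I_p)=0$.*

*Proof.* Let $\varphi_1=QZ$ and $\varphi_2=Q(ZZ^\top-I_p)$. We have $\mathbb E[\varphi_1\mid PZ]=QPZ=0$. In case (ii), the constant conditional variance equals its mean $Q$. Then $\mathbb E[ZZ^\top\mid PZ]=Q+PZZ^\top P$, and $\mathbb E[\varphi_2\mid PZ]=0$ as well.

In each case $\mathbb E[\varphi_j\bar\rho_y]=0$. Also $\|\varphi_j\|\le C(A^j+g_{j,A})$ for $A\ge1$, with $C$ depending only on $p$. Therefore

$$
\big\|\mathbb E[\varphi_j\mid Y>y]\big\|
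=\big\|\mathbb E[\varphi_j(\rho_y-\bar\rho_y)]\big\|
\le CA^j\,\mathbb E|\rho_y-\bar\rho_y|+C\,\mathbb E[g_{j,A}(\rho_y+\bar\rho_y)] .
$$

The last expectation equals the one in (B.1). Letting $y\uparrow y^+$ and then $A\to\infty$ proves (i) and (ii). The final assertions follow, since (B.1) for $j=2$ implies (B.1) for $j=1$. ∎
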